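\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
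\newtheorem{example}[theorem]{Example}
\newtheorem{condition}[theorem]{Condition}

\title{A large deviation principle for asymmetric multi-species exclusion processes with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the full hydrodynamic large deviation principle, jointly for density and flux, for exclusion processes on the $d$-dimensional torus whose jumps have infinite mean.

The jumps may be totally asymmetric, and there may be any finite number of species with different rates, provided that the uniform product measure is invariant. The hydrodynamic equation is then a non-linear, non-local system. We use neither attractiveness nor uniqueness of its solutions.

The main step is to approximate every trajectory of finite cost by regular ones. As a consequence we obtain an exact entropy balance for all weak solutions of finite energy.

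\noindent\emph{Keywords: exclusion process; long jumps; large deviations; systems of conservation laws}

\noindent\emph{MSC2020 classification: 60K35, 60F10, 82C22, 35R11}
\end{abstract}

\section{Introduction}

This paper is about the exponential cost at which a driven particle system can be made to leave its hydrodynamic equation.

\smallskip

The simplest model for such a cost is a Poisson clock of rate $Nr$. The probability that it rings about $Nj$ times in one unit of time is roughly $e^{-N\sfs(j|r)}$, where
\begin{equation*}
\sfs(j|r) := j\log\frac{j}{r} - j + r .
\end{equation*}
In a particle system there are many clocks, and their rates depend on a density that they themselves change. To describe the system by a rate function of the same type, one has to establish
\begin{enumerate}[(I)]
\item an upper bound for the probability of following a given trajectory;
\item a matching lower bound for regular trajectories;
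\item that each trajectory of finite cost is a limit of regular ones, with convergence of the costs.
\end{enumerate}

For symmetric and weakly asymmetric nearest-neighbour exclusion, this programme goes back to \cite{KOV89}, see also \cite[Chapter 10]{KL99}. Step (III) is the delicate one. It requires substantial work when the cost is not convex \cite{QRV99,FG23}, and for Kac's model the predicted rate function is wrong \cite{He23}.

Much less is known when the asymmetry is of order one. For the totally asymmetric nearest-neighbour process on the line, the rate function proposed by Jensen and Varadhan \cite{Va04} was treated in \cite{QT21} by means of exact formulas. With several species, even the law of large numbers is available only for smooth solutions \cite{TV03} or for special systems \cite{FT04}.

We consider jumps whose rates decay like $|z|^{-d-\alpha}$. The closest earlier work is the following.
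\begin{enumerate}[(1)]
\item For symmetric jumps, Jara \cite{Ja08} derived fractional diffusion equations as hydrodynamic limits.
\item For asymmetric jumps with $\alpha<1$, Sethuraman and Shahar \cite{SS18} showed that the limit points of the density are weak solutions of a non-linear integro-differential equation. Gon\c{c}alves, Kern and Xu \cite{GKX24} obtained results of this type for generalized exclusion.
\item Large deviations in the presence of long-range transport have been studied for Ginzburg--Landau dynamics in \cite{BC24,BGM26}, and for independent L\'evy flights in \cite{BH26}. Barr\'e and Horii \cite{BH26} remark that they know of no large deviation results for the interacting long-jump systems for which a law of large numbers has been studied.
\end{enumerate}

To our knowledge, the large deviation principle for the asymmetric exclusion process of \cite{SS18} has remained open, already for one species. There are three obstacles, all of which concern (III).
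\begin{itemize}
\item The cost is not convex, and the macroscopic jump measure has infinite mass. If one mollifies a density, any fixed relative error in the rates of the short jumps has infinite cost.
\item If jumps go in one direction only, the flux is subject to a sign constraint. An error cannot be cancelled by short jumps in the opposite direction. The rates also vanish wherever a species is absent.
\item For several species there is in general no maximum principle, and we know of no uniqueness theorem for weak solutions. One cannot approximate a trajectory by approximating its control and then solving the equation.
\end{itemize}

In Theorem \ref{thm:main} we establish the large deviation principle on the torus, for all $d\geq1$ and $\alpha\in(0,1)$. It covers totally asymmetric jumps and every finite number of species, under the condition that makes product measures invariant.

The new step is the proof of (III). We mollify at scale $\eps$ and modify the flux in such a way that its cost does not increase. This leaves a defect in the continuity equation. We show that the $L^1$ norms of the defects are \emph{summable} over the dyadic scales, so that they are $o(1/\log(1/\eps))$ along a subsequence. A defect can be removed by jumps of macroscopic length at a price of $O(\log(1/\eps))$ per unit of mass, and so the total price vanishes.

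Several ingredients are taken from elsewhere. Step (II) uses Yau's relative entropy method \cite{Ya91}. Writing a mollification error as a covariance is the commutator argument of Constantin, E and Titi \cite{CET94}. Entropic rate functions for jump processes with mean-field interaction appear in \cite{Le95}. The strategy of proving a lower bound on the closure of a class with weak-strong uniqueness, and the link between such bounds, time reversal and energy identities, can be found in \cite{GHW23}.

\smallskip

Section \ref{sec:basic} states our two results for a single species. Section \ref{sec:prelim} introduces the general model and collects two elementary estimates. Steps (II) and (III) are carried out in Sections \ref{sec:regular} and \ref{sec:approx}. Section \ref{sec:ldp} contains step (I) and the main theorem. We close in Section \ref{sec:reversal} with the entropy balance.

\section{Two basic results}\label{sec:basic}

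We first describe the results in the simplest case, leaving the topologies to Section \ref{sec:prelim}. Fix $\alpha\in(0,1)$ and put
\begin{equation*}
p(z) := |z|^{-d-\alpha}\,\one\{z_1\geq0,\dots,z_d\geq0\}.
\end{equation*}
On $(\bZ/N\bZ)^d$, a particle jumps from $x$ to $x+z$ at rate $N^\alpha p(z)$ if the target is empty. Initially the sites are occupied independently, according to a continuous profile $\gamma:\bT\to(0,1)$ on $\bT=\bR^d/\bZ^d$. The general form of the first result is Theorem \ref{thm:main}.

\begin{theorem}\label{thm:basic1}
The empirical density and the empirical measure of the jumps on $[0,T]$ satisfy a joint large deviation principle with speed $N^d$. The rate function is good and equals
\begin{multline*}
\int_\bT \Big(\rho_0\log\frac{\rho_0}{\gamma}+(1-\rho_0)\log\frac{1-\rho_0}{1-\gamma}\Big)\dd x\\
+\int_0^T\!\!\int_\bT\int_{\bR^d}\sfs\big(j_t(x,z)\,\big|\,p(z)\rho_t(x)(1-\rho_t(x+z))\big)\dd z\dd x\dd t
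\end{multline*}
if $\rho\in L^2([0,T],H^{\alpha/2}(\bT))$ and $\partial_t\rho_t(x)=\int(j_t(x-z,z)-j_t(x,z))\dd z$ in the weak sense. It is infinite otherwise.
\end{theorem}

The second result says that the hydrodynamic equation has no anomalous dissipation. Its general form is Theorem \ref{thm:balance}.

\begin{theorem}\label{thm:basic2}
Let $\rho\in L^2([0,T],H^{\alpha/2}(\bT))$ be a $[0,1]$-valued weak solution of the equation above with $j_t(x,z)=p(z)\rho_t(x)(1-\rho_t(x+z))$. Then $\int(\rho\log\rho+(1-\rho)\log(1-\rho))\dd x$ decreases between the times $0$ and $T$ by exactly
\begin{equation*}
\int_0^T\!\!\int_\bT\int_{\bR^d}p(z)\,\sfs\big(\rho_t(x)(1-\rho_t(x+z))\,\big|\,\rho_t(x+z)(1-\rho_t(x))\big)\dd z\dd x\dd t.
\end{equation*}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Fix $T>0$ and a finite set $S$ of at least two species. Vacancies count as a species. One element of $S$ is labelled $0$, and $u:=1/|S|$. For $z\in\bR^d\setminus\{0\}$ write
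\begin{equation*}
q(z):=|z|^{-d-\alpha},\qquad w(z):=|z|\wedge1 .
\end{equation*}
As $0<\alpha<1$, the function $wq$ is integrable.

Let $\cP$ be the set of measurable $\sigma=(\sigma_a)_{a\in S}:\bT\to[0,1]^S$ with $\sum_a\sigma_a=1$. Put $\ip{\sigma}{H}:=\sum_a\int\sigma_aH_a\dd x$, and let $d_\cP(\sigma,\sigma')$ be the supremum of $\ip{\sigma-\sigma'}{H}$ over all $H$ whose components are $1$-Lipschitz and bounded by $1$. This metric gives the weak-$*$ topology, in which $\cP$ is compact. We set
\begin{equation*}
\Ent(\sigma|\varrho):=\sum_a\int\sigma_a\log(\sigma_a/\varrho_a)\dd x.
\end{equation*}

Let $\Omega:=[0,T]\times\bT\times(\bR^d\setminus\{0\})$. A \emph{flux} is a family $(j_{ab})_{a\neq b}$ of functions or measures on $\Omega$. Operations on fluxes are componentwise, and an integral without further specification means
\begin{equation*}
\int F:=\sum_{a\neq b}\int_\Omega F_{ab}\dd t\dd x\dd z .
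\end{equation*}
Let $\cM$ be the space of fluxes of non-negative Radon measures, with the vague topology. We write $j(F)$ for the pairing and identify absolutely continuous measures with their densities. Our state space is $\cX:=D([0,T],\cP)\times\cM$, with the Skorokhod topology on the first factor.

For $j,r\geq0$ we have
\begin{equation}\label{eq:young}
\sfs(j|r)=\sup_{F\in\bR}\big\{jF-r(e^F-1)\big\},
\end{equation}
which also defines $\sfs$ when $j$ or $r$ is zero. In particular $\sfs$ is jointly convex, positively homogeneous and subadditive.

\subsection{The particle system}

\begin{condition}\label{cond}
For $a\neq b$ we are given Borel functions $p_{ab}:\bR^d\setminus\{0\}\to[0,\infty)$ that are continuous at almost every point. There are constants $c_0,C_0>0$ and a non-empty open cone $\cC\subseteq\bR^d\setminus\{0\}$ such that, for all $a\neq b$:
\begin{enumerate}[(a)]
\item $p_{ab}\leq C_0q$;
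\item at least one of the functions $p_{ab}$, $p_{ba}$ is bounded below by $c_0q$ on all of $\cC$;
\item $p_{ab}-p_{ba}=v_a-v_b$, for some functions $(v_a)_{a\in S}$.
\end{enumerate}
\end{condition}

The condition is in force throughout. Let $\bT_N:=N^{-1}\bZ^d/\bZ^d$. A configuration is a map $\eta:\bT_N\to S$, and $\eta_a(x):=\one\{\eta(x)=a\}$. For each $x\in\bT_N$ and $z\in N^{-1}\bZ^d\setminus\{0\}$, if $\eta(x)=a$ and $\eta(x+z)=b\neq a$, the contents of $x$ and $x+z$ are exchanged at rate $N^{-d}p_{ab}(z)$. Sums over $x,z$ will always run over these lattices. If $p$ is homogeneous of degree $-d-\alpha$, this is a fixed microscopic dynamics sped up by $N^\alpha$.

For each $z$ we have
\begin{equation}\label{eq:telescope}
\sum_x\big(v_{\eta(x)}(z)-v_{\eta(x+z)}(z)\big)=0 .
\end{equation}
By (c), the uniform measure $\nu$ on configurations is therefore invariant.

\begin{example}
For two species (c) always holds. The process of Section \ref{sec:basic} is $S=\{0,1\}$, $p_{10}=p$, $p_{01}=0$. For general $S$, take distinct numbers $V_a$ and $p_{ab}=(V_a-V_b)^+p$, so that faster species overtake slower ones. One may add any symmetric rates $p'_{ab}=p'_{ba}\leq C_0q$ that are continuous almost everywhere.
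\end{example}

For a continuous and strictly positive $\varrho\in\cP$, let $\nu_\varrho$ be the product measure with marginals $\varrho(x)$, $x\in\bT_N$. We fix such a profile $\gamma$ and denote by $\bP_N$ the law of the process started from $\nu_\gamma$.

Functions on the lattices are extended to be constant on the cubes of side $1/N$ centred at the lattice points, and to be zero on the cube centred at $z=0$. In this way $(\eta_a)_{a\in S}$ becomes an element $\pi(\eta)$ of $\cP$. The \emph{empirical density} is $\pi^N_t:=\pi(\eta_t)$. The \emph{empirical flux} $Q^N\in\cM$ has an atom of mass $N^{-d}$ at $(t,x,z)$, in the component $(a,b)$, for each exchange of type $(x,z,a,b)$ at time $t$.

We will use the standard fact that under $\nu_\varrho$, $\pi(\eta)$ satisfies the large deviation principle with speed $N^d$ and rate function $\Ent(\cdot|\varrho)$.

\subsection{Trajectories and their cost}

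The typical flux of a density $\rho$ is
\begin{equation*}
r[\rho]_{ab}(t,x,z):=p_{ab}(z)\rho_a(t,x)\rho_b(t,x+z).
\end{equation*}
The change of density caused by a flux $e$ is
\begin{equation*}
(\cD e)_a(t,x):=\sum_{b\neq a}\int\big[(e_{ba}-e_{ab})(t,x,z)-(e_{ba}-e_{ab})(t,x-z,z)\big]\dd z ,
\end{equation*}
whenever the integral converges absolutely. Note that $\sum_a(\cD e)_a=0$ and $\int(\cD e)_a\dd x=0$. The adjoint of $\cD$ is
\begin{equation*}
(\cD^*H)_{ab}(x,z):=H_b(x)-H_a(x)+H_a(x+z)-H_b(x+z),
\end{equation*}
and $|\cD^*H|\leq Cw$ for Lipschitz $H$.

\begin{definition}
A pair $(\rho,j)\in\cX$ is \emph{admissible} if
\begin{enumerate}[(a)]
\item $\rho\in C([0,T],\cP)$, and $j$ has a density with $\int wj<\infty$;
\item $\partial_t\rho=\cD j$, in the sense that $\ip{\rho_t-\rho_0}{H}=\int\one_{[0,t]}\,j\,\cD^*H$ for all $t$ and all smooth $H$;
\item $\rho$ has finite energy: $\rho_a\in L^2([0,T],H^{\alpha/2}(\bT))$ for all $a$.
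\end{enumerate}
The \emph{cost} of an admissible pair is
\begin{equation*}
I(\rho,j):=\Ent(\rho_0|\gamma)+\int\sfs(j\,|\,r[\rho]),
\end{equation*}
and $I:=\infty$ for all other pairs. We call $\rho$ a \emph{weak solution of finite energy} if $(\rho,r[\rho])$ is admissible.
\end{definition}

Fix a metric on $\cX$, with open balls $B_\delta(\xi)$. We will compare $I$ with the two relaxed limits
\begin{align*}
I^-(\xi)&:=-\lim_{\delta\downarrow0}\limsup_N N^{-d}\log\bP_N\big((\pi^N,Q^N)\in B_\delta(\xi)\big),\\
I^+(\xi)&:=-\lim_{\delta\downarrow0}\liminf_N N^{-d}\log\bP_N\big((\pi^N,Q^N)\in B_\delta(\xi)\big).
\end{align*}
Both are lower semi-continuous, and $I^-\leq I^+$.

\subsection{Lattice sums and exponential tightness}

Our first lemma says that two-body sums with an integrable kernel are asymptotically continuous functions of the empirical density. This is why no replacement lemma will be needed.

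\begin{lemma}\label{lem:sums}
Fix $a,b\in S$ and $k\in L^1(\Omega)$. For almost every $t$, the function
\begin{equation*}
B_t(\sigma):=\iint k(t,x,z)\sigma_a(x)\sigma_b(x+z)\dd x\dd z
\end{equation*}
is continuous on $\cP$. If $k^N$ are lattice functions whose extensions converge to $k$ in $L^1(\Omega)$, then
\begin{equation*}
\int_0^T\sup_\eta\Big|N^{-2d}\sum_{x,z}k^N(t,x,z)\eta_a(x)\eta_b(x+z)-B_t(\pi(\eta))\Big|\dd t\to0 .
\end{equation*}
\end{lemma}

\begin{proof}
Both expressions are bounded by the $L^1$ norms of their kernels in $(x,z)$. We may therefore assume that $k$ is continuous with compact support and that $k^N$ is its restriction to the lattice. Then $\sum_{n\in\bZ^d}k(t,x,y-x+n)$ is continuous on $[0,T]\times\bT^2$. It is thus a uniform limit of finite sums of products $f_1(t)f_2(x)f_3(y)$ of continuous functions, and for these both claims are clear.
\end{proof}

For each bounded measurable flux $F$, the variable
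\begin{equation}\label{eq:mart}
\exp\Big(N^dQ^N(F)-\int_0^TN^{-d}\sum_{a\neq b}\sum_{x,z}p_{ab}(z)(e^{F_{ab}(t,x,z)}-1)\eta_{t,a}(x)\eta_{t,b}(x+z)\dd t\Big)
\end{equation}
has conditional expectation one, given the initial configuration.

\begin{lemma}\label{lem:tight}
For each $\theta>0$, the quantity $\limsup_NN^{-d}\log\bP_N(A_\delta)$ tends to $-\infty$ as $\delta\downarrow0$, for each of the events
\begin{equation*}
A_\delta=\Big\{\sup_{|t-t'|\leq\delta}d_\cP(\pi^N_t,\pi^N_{t'})>\theta\Big\},\qquad
A_\delta=\Big\{Q^N\big(w\one_{\{|z|\notin[\delta,1/\delta]\}}\big)>\theta\Big\}.
\end{equation*}
The sequence $(\pi^N,Q^N)$ is exponentially tight in $\cX$. The same statements hold if the rates are multiplied by uniformly bounded functions of $(t,x,z,a,b)$.
\end{lemma}

\begin{proof}
Let $\lambda>0$. Since $wq$ is integrable, \eqref{eq:mart} gives
\begin{align*}
\log\bE_N\exp\big(\lambda N^dQ^N(w\one_{(t',t]})\big)&\leq C_\lambda(t-t')N^d,\\
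\log\bE_N\exp\big(\lambda N^dQ^N(w\one_{\{|z|\notin[\delta,1/\delta]\}})\big)&\leq C_\lambda(\delta^{1-\alpha}+\delta^\alpha)N^d .
\end{align*}
Moreover $d_\cP(\pi^N_t,\pi^N_{t'})\leq CQ^N(w\one_{(t',t]})$. The two limits follow from Chebyshev's inequality and a union bound over $O(1/\delta)$ intervals of length $2\delta$, letting first $\delta\downarrow0$ and then $\lambda\to\infty$. As $\cP$ is compact, the estimate on the modulus of continuity gives exponential tightness of $\pi^N$, as in \cite[Section 10.4]{KL99}. For $Q^N$, note that the sets $\{j\in\cM:j(w)\leq L\}$ are compact.
\end{proof}

\section{Regular trajectories and the tilted dynamics}\label{sec:regular}

We start with the trajectories that can be produced by a bounded change of the rates of the macroscopic jumps.

\begin{definition}
An admissible pair $(\rho,j)$ is \emph{regular} if $\rho$ is strictly positive and of class $C^1$ on $[0,T]\times\bT$, and $j=G\,r[\rho]$ for a bounded measurable flux $G\geq0$ that equals $1$ outside a set $\{\delta\leq|z|\leq1/\delta\}$, $\delta>0$.
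\end{definition}

\begin{proposition}\label{prop:regular}
If $(\rho,j)$ is regular, then $I^+(\rho,j)\leq I(\rho,j)$.
\end{proposition}

Fix a regular pair. The equation $\partial_t\rho=\cD j$ then holds almost everywhere. Let $G^N$ be the lattice function obtained by averaging $G$ over the cubes in $(x,z)$. Let $\widetilde\bP_N$ be the law of the process with rates $N^{-d}p\,G^N$, started from $\nu_{\rho_0}$, and let $\mu_t$ be its marginal at time $t$. The proposition rests on the following lemma, in which $H(\cdot|\cdot)$ denotes relative entropy.

\begin{lemma}\label{lem:yau}
The function $h_N(t):=N^{-d}H(\mu_t|\nu_{\rho_t})$ tends to zero uniformly on $[0,T]$.
\end{lemma}

\begin{proof}
Write $\nu_t=\nu_{\rho_t}$, and let $L_t^\dagger$ be the forward operator of the tilted process. From $\log s\leq s-1$ we get Yau's inequality
\begin{equation*}
h_N'(t)\leq N^{-d}\mu_t(W_t),\qquad W_t:=\frac{L_t^\dagger\nu_t}{\nu_t}-\partial_t\log\nu_t .
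\end{equation*}
Write $y=x+z$. After adding the vanishing sums \eqref{eq:telescope}, we find
\begin{equation*}
N^{-d}W_t(\eta)=N^{-2d}\sum_{a\neq b}\sum_{x,z}k^N_{ab}\,\eta_a(x)\eta_b(y)-N^{-d}\sum_a\sum_x\frac{\partial_t\rho_a(x)}{\rho_a(x)}\eta_a(x),
\end{equation*}
where
\begin{equation*}
k^N_{ab}:=p_{ba}\Big(G^N_{ba}\frac{\rho_b(x)\rho_a(y)}{\rho_a(x)\rho_b(y)}-1\Big)-p_{ab}\big(G^N_{ab}-1\big).
\end{equation*}
As $\rho$ is Lipschitz and $G^N=1$ for small $z$, we have $|k^N|\leq Cwq$. By dominated convergence, $k^N$ converges in $L^1(\Omega)$ to
\begin{equation*}
k_{ab}=\frac{j_{ba}-j_{ab}}{\rho_a(x)\rho_b(y)}+v_a-v_b,\qquad|k|\leq Cwq .
\end{equation*}
By Lemma \ref{lem:sums}, we may replace $N^{-d}W_t(\eta)$ by $\cW_t(\pi(\eta))$, up to an error whose supremum over $\eta$ tends to zero in $L^1([0,T])$. Here
\begin{equation*}
\cW_t(\sigma):=\sum_{a\neq b}\iint k_{ab}\,\sigma_a(x)\sigma_b(y)\dd x\dd z-\sum_a\int\frac{\partial_t\rho_a}{\rho_a}\sigma_a\dd x .
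\end{equation*}

We expand $\cW_t$ in $f:=\sigma-\rho_t$. Restrict the double integral to $|z|>\delta'$ for the moment. The term $v_a-v_b$ contributes zero for every $\sigma\in\cP$, because $\sum_a\sigma_a=1$. The term containing $j$ has constant part zero, by antisymmetry in $(a,b)$. Its linear part tends to $\sum_a\int(\cD j)_af_a/\rho_a\dd x$ as $\delta'\downarrow0$. Since $\partial_t\rho=\cD j$ and $\sum_a\partial_t\rho_a=0$, the affine part of $\cW_t$ vanishes. Hence, for almost every $t$,
\begin{equation*}
\cW_t(\sigma)=\sum_{a\neq b}\iint k_{ab}f_a(x)f_b(y)\dd x\dd z\leq C\|f\|_{L^2}^2\leq C_1\Ent(\sigma|\rho_t).
\end{equation*}
We used $|k|\leq Cwq$ and then Pinsker's inequality. The constant $C_1>0$ does not depend on $t$.

The entropy inequality gives
\begin{equation*}
\mu_t\big(\cW_t(\pi)\big)\leq C_1h_N(t)+C_1N^{-d}\log\nu_t\big(e^{N^d\cW_t(\pi)/C_1}\big).
\end{equation*}
The last term is bounded uniformly in $t$ and $N$. By Varadhan's lemma it converges to $\sup_\sigma\{\cW_t(\sigma)-C_1\Ent(\sigma|\rho_t)\}=0$ for almost every $t$. As $h_N(0)=0$, Gronwall's lemma completes the proof.
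\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
Under $\nu_{\rho_t}$, the event $\{d_\cP(\pi,\rho_t)>\theta\}$ has probability at most $e^{-cN^d}$ for large $N$. Lemma \ref{lem:yau} and the entropy inequality thus give $\pi^N_t\to\rho_t$ in $\widetilde\bP_N$-probability, for each $t$. By Lemma \ref{lem:tight} the convergence is uniform in $t$.

For $F\in C_c(\Omega)$, the difference between $Q^N(F)$ and its compensator has variance $O(N^{-d})$. By Lemma \ref{lem:sums} the compensator converges to $j(F)$. We conclude that $(\pi^N,Q^N)\to(\rho,j)$ in $\widetilde\bP_N$-probability.

By Girsanov's formula, $N^{-d}H(\widetilde\bP_N|\bP_N)$ equals
\begin{equation*}
N^{-d}H(\nu_{\rho_0}|\nu_\gamma)+\widetilde\bE_N\int_0^TN^{-2d}\sum_{a\neq b}\sum_{x,z}p_{ab}\,\sfs(G^N_{ab}|1)\,\eta_{t,a}(x)\eta_{t,b}(x+z)\dd t .
\end{equation*}
This converges to $I(\rho,j)$, again by Lemma \ref{lem:sums}. It remains to apply
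\begin{equation*}
\log\bP_N(A)\geq-\frac{H(\widetilde\bP_N|\bP_N)+\log2}{\widetilde\bP_N(A)}
\end{equation*}
to the events $A=\{(\pi^N,Q^N)\in B_\delta(\rho,j)\}$.
\end{proof}

\section{Approximation of trajectories of finite cost}\label{sec:approx}

The next proposition is the core of the paper.

\begin{proposition}\label{prop:approx}
If $I(\rho,j)<\infty$, then there are regular pairs $(\rho^l,j^l)$ that converge to $(\rho,j)$ in $\cX$ and satisfy $\limsup_lI(\rho^l,j^l)\leq I(\rho,j)$.
\end{proposition}

The proof has three parts.
\begin{itemize}
\item We average $\rho$ and $j$ at scale $\eps$, and adapt the averaged flux to the averaged density without increasing its cost.
\item We show that the resulting defects are summable over $\eps=2^{-k}$.
\item We remove the defect by adding jumps of length of order one.
\end{itemize}
Throughout, $r:=r[\rho]$ and $\nabla$ is the gradient in $x$ at fixed $(t,z)$. Constants $C$ may depend on $(\rho,j)$, but not on $k$.

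\subsection{Averaging without increasing the cost}

Let $\phi$ be the probability density on $\bR^d$ proportional to $\exp(-\sqrt{1+|y|^2})$. It satisfies $|\nabla\phi|\leq\phi$. For $t<0$ set $\rho_t:=\rho_0$ and $j=r:=0$, which preserves the equation $\partial_t\rho=\cD j$. For $\eps=\eps_k:=2^{-k}$, $k\geq1$, define
\begin{equation*}
Af(t,x):=\eps^{-2}\int_0^{\eps^2}\!\!\int_{\bR^d}f(t-\tau,x-\eps y)\phi(y)\dd y\dd\tau .
\end{equation*}
On fluxes, $A$ acts at fixed $z$. For $f\geq0$ we have $|\nabla Af|\leq Af/\eps$. Put
\begin{equation*}
\hat\rho:=(1-\eps^2)A\rho+\eps^2u,\qquad J:=(1-\eps^2)Aj,\qquad R:=(1-\eps^2)Ar .
\end{equation*}
Then $\hat\rho$ is of class $C^1$, $\hat\rho\geq\eps^2u$ and $\partial_t\hat\rho=\cD J$.

It is convenient to write these averages as expectations. Let $\tau$ be uniform on $[0,\eps^2]$, let $Y$ have density $\phi$, and toss a coin that shows heads with probability $1-\eps^2$, all independently. Let $X_a(t,x)$ be $\rho_a(t-\tau,x-\eps Y)$ on heads and $u$ on tails. Then $\hat\rho=\bE X$. Define
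\begin{gather*}
m_{ab}:=\bE[X_a(t,x)X_b(t,x+z)],\qquad\hat m_{ab}:=\hat\rho_a(t,x)\hat\rho_b(t,x+z),\\
\omega(t,x)^2:=\sum_a\operatorname{Var}X_a(t,x),\qquad V:=\omega(t,x)\omega(t,x+z),\\
\zeta:=\frac{(m-\hat m)^+}{m},\qquad\beta:=1\wedge\frac Vm .
\end{gather*}
Note that $m>0$ and that $\hat r:=r[\hat\rho]=p\hat m$. Furthermore $pm-R=pn$, where
\begin{equation*}
n_{ab}:=\eps^2u^2+(1-\eps^2)A\big[\one_{\{t<0\}}\rho_a\,\rho_b(\cdot,\cdot+z)\big],\qquad0\leq n\leq\eps^2+\one_{\{t<\eps^2\}} .
\end{equation*}
The adapted flux and its \emph{defect} are
\begin{equation*}
\hat\jmath:=(1-\zeta)J+\big(\hat r-(1-\zeta)R\big),\qquad e:=\hat\jmath-J .
\end{equation*}

\begin{lemma}\label{lem:avg}
\begin{enumerate}[(a)]
\item We have $0\leq\hat\jmath\leq J+\hat r$ and $\int\sfs(\hat\jmath|\hat r)\leq\int\sfs(j|r)$.
\item Almost everywhere on $\Omega$,
\begin{equation*}
|e|+\eps|\nabla e|\leq C\big(\beta J+qV+q(\eps^2+\one_{\{t<\eps^2\}})\big).
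\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(1-\zeta)m=m\wedge\hat m$, we have
\begin{equation}\label{eq:reserve}
\hat r-(1-\zeta)R=p(\hat m-m)^++(1-\zeta)pn\geq0 .
\end{equation}
This gives the bounds on $\hat\jmath$. Subadditivity and homogeneity of $\sfs$, followed by Jensen's inequality, give
\begin{equation*}
\sfs(\hat\jmath|\hat r)\leq(1-\zeta)\sfs(J|R)\leq A\,\sfs(j|r).
\end{equation*}
Integration proves (a).

For (b), note that $m-\hat m$ is the covariance of $X_a(t,x)$ and $X_b(t,x+z)$. Hence $|m-\hat m|\leq V$ and $\zeta\leq\beta$. Differentiating any of our expectations in $x$ amounts to inserting the vector $\ell$ that equals $\eps^{-1}\nabla\log\phi(Y)$ on heads and $0$ on tails. We have $\bE\ell=0$ and $|\ell|\leq1/\eps$. Therefore
\begin{equation*}
\nabla(m-\hat m)=\bE\big[(X_a-\hat\rho_a)(t,x)\,(X_b-\hat\rho_b)(t,x+z)\,\ell\big],\qquad|\nabla(m-\hat m)|\leq V/\eps .
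\end{equation*}
The logarithmic gradients of $m$, $n$, $J$ and $\hat\rho$ are at most $1/\eps$. On $\{m>\hat m\}$, the formula $\zeta=(m-\hat m)/m$ gives $|\nabla\zeta|\leq2V/(\eps m)$, and the formula $\zeta=1-\hat m/m$ gives $|\nabla\zeta|\leq3/\eps$. So $|\nabla\zeta|\leq3\beta/\eps$ almost everywhere. By \eqref{eq:reserve},
\begin{equation*}
e=-\zeta J+p(\hat m-m)^++(1-\zeta)pn,
\end{equation*}
and (b) follows term by term.
\end{proof}

\subsection{The defects are summable}

Put $w_k(z):=1\wedge(|z|/\eps_k)$, so that $w\leq w_k\leq w/\eps_k$. For a flux $f$ that is Lipschitz in $x$, we bound $f(x,z)-f(x-z,z)$ by the gradient if $|z|\leq\eps_k$, and by the two values otherwise. This yields
\begin{equation}\label{eq:div}
\|\cD f\|_{L^1([0,T]\times\bT)}\leq C\int w_k\big(|f|+\eps_k|\nabla f|\big).
\end{equation}
The same bound holds for $\|\cD f\|_\infty$, with the integral over $(t,x)$ replaced by a supremum. We now display the dependence on $k$ and set
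\begin{equation*}
D_k:=\int w_k\big(|e_k|+\eps_k|\nabla e_k|\big).
\end{equation*}

\begin{lemma}\label{lem:sum}
We have $\sum_kD_k<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that
\begin{equation}\label{eq:omega}
\sum_k\eps_k^{-\alpha}\|\omega_k\|_{L^2([0,T]\times\bT)}^2<\infty .
\end{equation}
Let $\rho^\eps(t,x):=\int\rho(t,x-\eps y)\phi(y)\dd y$. We bound $\omega^2$ by $\bE|X-\rho^\eps|^2$. Tails and the times $t<\eps^2$ contribute at most $C\eps^2$ to the integral. Hence
\begin{equation*}
\|\omega\|_{L^2}^2\leq C\eps^2+2\int_0^T\bE\|\rho_t(\cdot-\eps Y)-\rho^\eps_t\|_{L^2}^2\dd t+2\sup_{\tau\leq\eps^2}\|\rho^\eps(\cdot-\tau,\cdot)-\rho^\eps\|_{L^2}^2 .
\end{equation*}
As $\rho^\eps$ is bounded, \eqref{eq:div} shows that the last term is at most
\begin{equation*}
C\eps^2\|\partial_t\rho^\eps\|_{L^1}\leq C\eps\int wj .
\end{equation*}
The middle term is at most
\begin{equation*}
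C\sum_{\xi\in\bZ^d}(1\wedge\eps^2|\xi|^2)\int_0^T|\mathcal F\rho_t(\xi)|^2\dd t,
\end{equation*}
where $\mathcal F$ denotes Fourier coefficients. We have $\sum_k\eps_k^{-\alpha}(1\wedge\eps_k^2|\xi|^2)\leq C|\xi|^\alpha$ and $\sum_k\eps_k^{1-\alpha}<\infty$. Thus \eqref{eq:omega} follows from the finiteness of the energy.

\smallskip

\emph{Step 2.} By scaling,
\begin{equation*}
\int w_k(z)(1+|z|/\eps_k)^{\alpha/2}q(z)\dd z=C\eps_k^{-\alpha}.
\end{equation*}
For each $z$ we have $\iint V_k\dd t\dd x\leq\|\omega_k\|_{L^2}^2$. So \eqref{eq:omega} implies
\begin{equation}\label{eq:V}
\sum_k\int w_k(1+|z|/\eps_k)^{\alpha/2}qV_k<\infty .
\end{equation}
Also $\int w_kq(\eps_k^2+\one_{\{t<\eps_k^2\}})\leq C\eps_k^{2-\alpha}$. In view of Lemma \ref{lem:avg}(b), it remains to prove that $\sum_k\int w_k\beta_kJ_k<\infty$.

\smallskip

\emph{Step 3.} The flux $j$ need not be bounded by a multiple of $r$, so we treat all scales at once by a single application of \eqref{eq:young}. Extend $\beta_k$ by zero for $t\notin[0,T]$, and let $A_k^*$ be the adjoint of $A_k$. Put
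\begin{equation*}
b_k:=w_kA_k^*\beta_k\in[0,w_k],\qquad\Gamma_k:=\sum_{l\leq k}b_l,\qquad\Gamma:=\lim_k\Gamma_k .
\end{equation*}
For $\lambda:=(\alpha/2)\log2$ we have
\begin{equation}\label{eq:allscales}
\lambda\sum_k\int w_k\beta_kJ_k\leq\lambda\int j\,\Gamma\leq\int\sfs(j|r)+\int r\,(e^{\lambda\Gamma}-1).
\end{equation}
The terms with $|z|\leq\eps_l$ in $\sum_{l\leq k}w_l$ add up to at most $2$, and there are at most $1+\log_2(1+|z|/\eps_k)$ other terms. Hence $e^{\lambda\Gamma_k}\leq C(1+|z|/\eps_k)^{\alpha/2}$. Telescoping gives
\begin{equation*}
e^{\lambda\Gamma}-1\leq\lambda\sum_kb_ke^{\lambda\Gamma_k}\leq C\sum_kw_k(1+|z|/\eps_k)^{\alpha/2}A_k^*\beta_k .
\end{equation*}
We multiply by $r$, integrate, and move $A_k^*$ back to $r$. Since
\begin{equation*}
\beta_kA_kr\leq2\beta_kR_k\leq2p\,\beta_km_k\leq2C_0qV_k,
\end{equation*}
the last integral in \eqref{eq:allscales} is finite by \eqref{eq:V}.
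\end{proof}

\subsection{Removing the defect by long jumps}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
By Lemma \ref{lem:sum} there is a subsequence along which $kD_k\to0$. We take $k$ in this subsequence.

Let $g_{ab}(z):=\iint j_{ab}\dd t\dd x$. The function $wg$ is integrable, and $g=0$ almost everywhere on $\{p=0\}$. We have $J\leq C\eps^{-d-2}g$. By Lemma \ref{lem:avg}(b) and \eqref{eq:div},
\begin{equation*}
\|\cD e\|_{L^1}\leq CD_k,\qquad\|\cD e\|_\infty\leq C\eps^{-d-3}.
\end{equation*}

\emph{Truncation.} For $M>1$, let $Z_M$ be the set of $z$ with $1/M\leq|z|\leq M$ and $g_{ab}(z)\leq Mp_{ab}(z)$ for all $a\neq b$. Its complement decreases to a null set as $M\to\infty$. Let $j'$ be equal to $\hat\jmath$ for $z\in Z_M$ and to $\hat r$ elsewhere. Then $j'$ is bounded by a multiple of $\hat r$, and $\sfs(j'|\hat r)\leq\sfs(\hat\jmath|\hat r)$.

For fixed $k$, both $\hat\jmath-\hat r$ and its gradient are bounded by a multiple of $g+q$. By dominated convergence we can choose $M$ such that
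\begin{equation*}
\|\cD(j'-\hat\jmath)\|_\infty+\int w|j'-\hat\jmath|\leq\eps .
\end{equation*}
The error $E:=\cD j'-\partial_t\hat\rho=\cD e+\cD(j'-\hat\jmath)$ then satisfies
\begin{equation}\label{eq:E}
\|E\|_{L^1}\leq C(D_k+\eps),\qquad\|E\|_\infty\leq C\eps^{-d-3},\qquad\sum_aE_a=0,\qquad\int E_a\dd x=0 .
\end{equation}

\emph{Correction.} Fix a half-open unit cube $K$ whose closure lies in $\cC$. For each $x$, the map $z\mapsto x+z$ is a measure preserving bijection from $K$ to $\bT$. For $a\neq0$ put
\begin{equation*}
\psi_a(t,x,y):=E_a^+(t,x)+E_a^-(t,y).
\end{equation*}
Moving species $a$ from $x$ to $y$ at rate $\psi_a$, in exchange for species $0$, changes the density of $a$ at rate
\begin{equation*}
\int\big(\psi_a(t,y,x)-\psi_a(t,x,y)\big)\dd y=-E_a(t,x),
\end{equation*}
and that of $0$ at rate $E_a$. By Condition \ref{cond}(b), these exchanges can be carried out with $z\in K$. If $p_{a0}\geq c_0q$ on $\cC$, we set $\Psi_{a0}:=\psi_a(t,x,x+z)\one_K(z)$. Otherwise we set $\Psi_{0a}:=\psi_a(t,x+z,x)\one_K(z)$. All other components of $\Psi$ are zero.

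By \eqref{eq:E} we have $\cD\Psi=-E$. So $j'':=j'+\Psi$ satisfies $\partial_t\hat\rho=\cD j''$. On the support of $\Psi$ we have $\hat r\geq c\eps^4$. It follows that $(\hat\rho,j'')$ is regular.

\smallskip

\emph{Cost.} The derivative of $\sfs(\cdot|\hat r)$ is $\log(\cdot/\hat r)$. On $K$ we have $j''\leq C\eps^{-d-3}(1+g)$. Therefore
\begin{equation*}
\sfs(j''|\hat r)-\sfs(j'|\hat r)\leq\Psi\log^+\frac{j''}{\hat r}\leq\Psi\big(Ck+\log(1+g(z))\big).
\end{equation*}
For every $z\in K$, the integral of a component of $\Psi$ over $(t,x)$ is at most $\|E\|_{L^1}$. Moreover $g$ is integrable on $K$. Together with Lemma \ref{lem:avg}(a), this gives
\begin{equation*}
\int\sfs(j''|\hat r)\leq\int\sfs(j|r)+Ck(D_k+\eps_k),
\end{equation*}
and the last term tends to zero. Also $\hat\rho_0\to\rho_0$ in $L^1(\bT)$, so that $\Ent(\hat\rho_0|\gamma)\to\Ent(\rho_0|\gamma)$.

\smallskip

\emph{Convergence.} As $\rho\in C([0,T],\cP)$, we have $\sup_td_\cP(\hat\rho_t,\rho_t)\to0$. Finally,
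\begin{equation*}
\int w|j''-j|\leq\int w|J-j|+D_k+\eps+C\|E\|_{L^1}\to0,
\end{equation*}
because $A$ is an approximate identity. Thus $j''\to j$ in $\cM$.
\end{proof}

\section{The large deviation principle}\label{sec:ldp}

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $\alpha\in(0,1)$, let Condition \ref{cond} hold, and let $\gamma\in\cP$ be continuous and strictly positive. Then $I$ has compact sublevel sets in $\cX$. For all closed $F\subseteq\cX$ and open $O\subseteq\cX$,
\begin{align*}
\limsup_NN^{-d}\log\bP_N\big((\pi^N,Q^N)\in F\big)&\leq-\inf_FI,\\
\liminf_NN^{-d}\log\bP_N\big((\pi^N,Q^N)\in O\big)&\geq-\inf_OI .
\end{align*}
\end{theorem}

\begin{remark}
By contraction, $\pi^N$ alone satisfies the large deviation principle with rate function $\inf_jI(\rho,j)$. This function vanishes exactly at the weak solutions of finite energy with initial value $\gamma$. So the density concentrates exponentially near the set of these solutions, and every neighbourhood of each of them has probability $e^{-o(N^d)}$. We make no claim that there is only one such solution.
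\end{remark}

The ingredient that is still missing is the upper bound, which we state separately.

\begin{proposition}\label{prop:upper}
We have $I\leq I^-$ on $\cX$.
\end{proposition}

\begin{proof}
Let $U:=I^-(\rho,j)<\infty$. The jumps of $\pi^N$ have size $O(N^{-d})$, so $\rho$ is continuous. Choose a subsequence of $N$ and radii $\delta_N\to0$ such that the events
\begin{equation*}
A_N:=\{(\pi^N,Q^N)\in B_{\delta_N}(\rho,j)\}
\end{equation*}
satisfy $N^{-d}\log\bP_N(A_N)\to-U$. On $A_N$, the path $\pi^N$ converges uniformly to $\rho$. We will use Chebyshev's inequality in the following form. If $Z_N>0$ and $N^{-d}\log Z_N\to\kappa$ uniformly on $A_N$, then
\begin{equation}\label{eq:cheb}
\kappa-\limsup_NN^{-d}\log\bE_NZ_N\leq U .
\end{equation}

\emph{The cost.} Let $H$ be continuous and $F\in C_c(\Omega)$. Apply \eqref{eq:cheb} to the product of \eqref{eq:mart} and $\exp(N^d\ip{\pi^N_0}{H})$. By Lemma \ref{lem:sums},
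\begin{equation*}
\ip{\rho_0}{H}-\int\log\sum_a\gamma_ae^{H_a}\dd x+j(F)-\int r[\rho](e^F-1)\leq U .
\end{equation*}
Taking the supremum over $H$ and $F$ shows that $j$ has a density and that
\begin{equation*}
\Ent(\rho_0|\gamma)+\int\sfs(j|r[\rho])\leq U .
\end{equation*}
By \eqref{eq:young} with $F=w$, we also get $\int wj<\infty$.

\smallskip

\emph{The continuity equation.} Let $H$ be smooth, and let $H^N(x)$ be its average over the cube centred at $x$. We have the exact identity
\begin{equation*}
\ip{\pi^N_t-\pi^N_0}{H}=Q^N(\one_{[0,t]}\cD^*H^N),\qquad|\cD^*H^N|\leq Cw .
\end{equation*}
Fix $\theta>0$. By Lemma \ref{lem:tight}, for small $\delta$ and large $N$ the event $A_N$ contains a realization with $Q^N(w\one_{\{|z|\notin[\delta,1/\delta]\}})\leq\theta$. Let $\chi_\delta\in C_c(\bR^d\setminus\{0\})$ take values in $[0,1]$ and equal $1$ on $\{\delta\leq|z|\leq1/\delta\}$. We pass to the limit along these realizations, using that $j$ has a density, and obtain
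\begin{equation*}
\Big|\ip{\rho_t-\rho_0}{H}-\int\one_{[0,t]}\chi_\delta\,j\,\cD^*H\Big|\leq C\theta .
\end{equation*}
Now let $\delta\downarrow0$ and then $\theta\downarrow0$.

\smallskip

\emph{The energy.} Fix $a\in S$ and $F\in C_c([0,T]\times\bT\times\cC)$, and put
\begin{equation*}
\Phi_t(\eta):=N^{-d}\sum_{x,z}q(z)F(t,x,z)\big(\eta_a(x)-\eta_a(x+z)\big).
\end{equation*}
Let $L$ be the generator. Let $f$ have norm one in $L^2(\nu)$, and let $\Delta_{x,z}$ be the $L^2(\nu)$ norm of the change in $f$ under the exchange of $x$ and $x+z$. The measure $\nu$ is invariant for the process, and also under each exchange. Using Condition \ref{cond}(b) and the Cauchy--Schwarz inequality, we find
\begin{equation*}
-\nu(fLf)\geq\frac{c_0}{4}N^{-d}\sum_x\sum_{z\in\cC}q(z)\Delta_{x,z}^2,\qquad\big|\nu\big(f^2(\eta_a(x)-\eta_a(x+z))\big)\big|\leq\Delta_{x,z}.
\end{equation*}
Hence
\begin{equation*}
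\nu\big(f(L+\Phi_t)f\big)\leq c_0^{-1}N^{-d}\sum_{x,z}q(z)F(t,x,z)^2 .
\end{equation*}
This bounds the exponential growth rate of the Feynman--Kac evolution in $L^2(\nu)$. Since $\nu_\gamma\leq|S|^{N^d}\nu$, we conclude that
\begin{equation*}
\log\bE_N\exp\int_0^T\Phi_t(\eta_t)\dd t\leq N^d\log|S|+c_0^{-1}\int_0^TN^{-d}\sum_{x,z}qF^2\dd t .
\end{equation*}
Applying \eqref{eq:cheb} and optimizing over $F$ gives
\begin{equation*}
\frac{c_0}{4}\int_0^T\!\!\int_\bT\int_\cC\big(\rho_a(t,x)-\rho_a(t,x+z)\big)^2q(z)\dd z\dd x\dd t\leq U+\log|S| .
\end{equation*}
The function $\xi\mapsto\int_\cC|1-e^{2\pi i\xi\cdot z}|^2q(z)\dd z$ is continuous, homogeneous of degree $\alpha$, and positive for $\xi\neq0$. By Parseval's identity $\rho$ has finite energy. So $(\rho,j)$ is admissible and $I(\rho,j)\leq U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $I(\xi)<\infty$, and let $\xi^l$ be the regular pairs of Proposition \ref{prop:approx}. By lower semi-continuity of $I^+$ and Proposition \ref{prop:regular},
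\begin{equation*}
I^+(\xi)\leq\liminf_lI^+(\xi^l)\leq\limsup_lI(\xi^l)\leq I(\xi).
\end{equation*}
Together with Proposition \ref{prop:upper}, this gives $I^-=I^+=I$. Equality of the two relaxed limits implies the weak large deviation principle with this rate function \cite[Theorem 4.1.11]{DZ98}. For an exponentially tight sequence, a weak principle is a full one and its rate function is good \cite[Lemma 1.2.18]{DZ98}. Lemma \ref{lem:tight} thus completes the proof.
\end{proof}

Theorem \ref{thm:basic1} is the case $S=\{0,1\}$, $p_{10}=p$, $p_{01}=0$.

\section{Time reversal and entropy balance}\label{sec:reversal}

Because the lower bound holds at every trajectory, the symmetries of the particle system pass to the rate function. We apply this to time reversal. Put
\begin{equation*}
\check r[\rho]_{ab}(t,x,z):=p_{ab}(z)\rho_b(t,x)\rho_a(t,x+z).
\end{equation*}

\begin{theorem}\label{thm:balance}
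Let Condition \ref{cond} hold. For every admissible pair $(\rho,j)$,
\begin{equation*}
\Ent(\rho_0|u)+\int\sfs(j\,|\,r[\rho])=\Ent(\rho_T|u)+\int\sfs(j\,|\,\check r[\rho]).
\end{equation*}
In particular, every weak solution of finite energy satisfies
\begin{equation*}
\Ent(\rho_0|u)-\Ent(\rho_T|u)=\int\sfs(r[\rho]\,|\,\check r[\rho]).
\end{equation*}
\end{theorem}

\begin{proof}
Take $\gamma\equiv u$, so that the process is stationary. By \eqref{eq:telescope}, its time reversal is the stationary process with kernel $p^*_{ab}:=p_{ba}$, and this kernel satisfies Condition \ref{cond}. An exchange of type $(x,z,a,b)$ at time $t$ becomes one of type $(x,z,b,a)$ at time $T-t$. Accordingly, put $\rho^*_t:=\rho_{T-t}$ and $j^*_{ba}(t,\cdot):=j_{ab}(T-t,\cdot)$. This pair is admissible.

At a continuous path, Skorokhod neighbourhoods and uniform neighbourhoods generate the same filter. Hence the relaxed limit $I^+$ of the original process at $(\rho,j)$ equals that of the reversed process at $(\rho^*,j^*)$. In the proof of Theorem \ref{thm:main} we identified these limits with the respective costs, which are the two sides of the first identity. The second identity is the case $j=r[\rho]$.
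\end{proof}

For one species this is Theorem \ref{thm:basic2}.

\begin{remark}
The restriction $\alpha<1$ enters through the integrability of $wq$. For $\alpha\geq1$, asymmetric jumps lead to Burgers' equation \cite{SS18}, and our arguments do not apply. Condition \ref{cond}(c) is used in Lemma \ref{lem:yau}, in the energy estimate and for time reversal, but not in Proposition \ref{prop:approx}. Systems that violate it, such as multi-class exclusion with priorities, are not covered by Theorem \ref{thm:main}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BH26} J. Barr\'e and H. Horii. Large deviations, gradient flows and fluctuating hydrodynamics for fractional diffusion. arXiv:2610.18182, 2026.
\bibitem{BC24} C. Bernardin and R. Chetrite. Macroscopic fluctuation theory for Ginzburg--Landau dynamics with long range interactions. arXiv:2405.08212, 2024.
\bibitem{BGM26} C. Bernardin, P. Gon\c{c}alves and J. P. Mangi. Fractional macroscopic fluctuation theory for a superdiffusive Ginzburg--Landau dynamics. arXiv:2603.25957, 2026.
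\bibitem{CET94} P. Constantin, W. E and E. S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165, 1994.
\bibitem{DZ98} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.
\bibitem{FG23} B. Fehrman and B. Gess. Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular drift. \emph{Invent. Math.} 234, 2023.
\bibitem{FT04} J. Fritz and B. T\'oth. Derivation of the Leroux system as the hydrodynamic limit of a two-component lattice gas. \emph{Comm. Math. Phys.} 249, 2004.
\bibitem{GHW23} B. Gess, D. Heydecker and Z. Wu. Landau--Lifshitz--Navier--Stokes equations: large deviations and relationship to the energy equality. Preprint, 2023.
\bibitem{GKX24} P. Gon\c{c}alves, J. Kern and L. Xu. A novel approach to hydrodynamics for long-range generalized exclusion. Preprint, 2024.
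\bibitem{He23} D. Heydecker. Large deviations of Kac's conservative particle system and energy nonconserving solutions to the Boltzmann equation: a counterexample to the predicted rate function. \emph{Ann. Appl. Probab.} 33, 2023.
\bibitem{Ja08} M. Jara. Hydrodynamic limit of particle systems with long jumps. arXiv:0805.1326, 2008.
\bibitem{KL99} C. Kipnis and C. Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.
\bibitem{KOV89} C. Kipnis, S. Olla and S. R. S. Varadhan. Hydrodynamics and large deviation for simple exclusion processes. \emph{Comm. Pure Appl. Math.} 42, 1989.
\bibitem{Le95} C. L\'eonard. Large deviations for long range interacting particle systems with jumps. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31, 1995.
\bibitem{QRV99} J. Quastel, F. Rezakhanlou and S. R. S. Varadhan. Large deviations for the symmetric simple exclusion process in dimensions $d\geq3$. \emph{Probab. Theory Related Fields} 113, 1999.
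\bibitem{QT21} J. Quastel and L.-C. Tsai. Hydrodynamic large deviations of TASEP. arXiv:2104.04444, 2021.
\bibitem{SS18} S. Sethuraman and D. Shahar. Hydrodynamic limits for long-range asymmetric interacting particle systems. \emph{Electron. J. Probab.} 23, 2018.
\bibitem{TV03} B. T\'oth and B. Valk\'o. Onsager relations and Eulerian hydrodynamic limit for systems with several conservation laws. \emph{J. Stat. Phys.} 112, 2003.
\bibitem{Va04} S. R. S. Varadhan. Large deviations for the asymmetric simple exclusion process. In \emph{Stochastic Analysis on Large Scale Interacting Systems}, Adv. Stud. Pure Math. 39, 2004.
\bibitem{Ya91} H.-T. Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. \emph{Lett. Math. Phys.} 22, 1991.
\end{thebibliography}

\end{document}
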